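# Channel-by-Channel Reentrance in Metallic Proximity Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subgap conductance $G$ of a diffusive conductor in good contact with a superconductor is known never to fall below its normal state value $G_N$. We prove that this property belongs to the whole spectrum of Andreev reflection eigenvalues. In any network of diffusive wires, at any subgap energy, the number of eigenvalues above any threshold is at least as large as at zero energy. The excess conductance $G-G_N$ is therefore an exact measure of the distance between the eigenvalue distribution and the bimodal law, and it controls all cumulants of the current. We also prove that the differential Fano factor never exceeds $2/3$, and we find the low energy eigenvalue distribution of a uniform wire in closed form. The proofs rest on an exact reduction of the Keldysh–Usadel equation with a counting field to three scalar equations.

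## I. Introduction

A diffusive wire between a normal reservoir and a superconductor conducts better than in the normal state, but the gain disappears at both high and zero temperature. The return to $G_N$ was found for a short constriction by Artemenko, Volkov and Zaitsev [1]. The reentrant dependence for long wires was calculated in Refs. [2–4] and observed in Ref. [5].

Golubov, Wilhelm and Zaikin [4] described the effect through a local diffusion coefficient which superconducting correlations can only increase. For transparent interfaces this gives $G(\varepsilon)\ge G(0)=G_N$. For a uniform wire with Thouless energy $\varepsilon_d$ they found the relative excess conductance $0.049\,(T/\varepsilon_d)^2$ at low temperatures and $0.42\,(\varepsilon_d/T)^{1/2}$ at high temperatures.

The conductance is only the first moment of the Andreev reflection eigenvalues $R_k(\varepsilon)$: $G=2G_Q\sum_kR_k$, with $G_Q=2e^2/h$. The full set of eigenvalues determines the noise and all higher cumulants [6]. Let $n_\varepsilon(R)$ be the mean number of eigenvalues larger than $R$. At zero energy it follows the bimodal law [7],

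$$n_0(R)=\frac{G_N}{2G_Q}\,\mathrm{arccosh}\,R^{-1/2}, \tag{1}$$

and the same law returns in the incoherent high energy limit [8].

Much less is known in between. Belzig and Nazarov [9] computed the counting statistics of a uniform wire numerically. Samuelsson, Belzig and Nazarov [10], whose work is closest to ours, computed its eigenvalue density, also numerically. They found that open channels are favored over closed ones at $\varepsilon\sim\varepsilon_d$. Houzet and Pistolesi [11] reduced the second cumulant to a linear differential equation (see also Ref. [12]) and noted that they knew of no simple parametrization of the Green function at finite counting field. A dip of the effective charge below $2e$ was calculated and measured in Ref. [13]. We know of no general inequality for the eigenvalue distribution at finite energy.

Our main result is that for every network of diffusive wires with transparent interfaces

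$$n_\varepsilon(R)\ \ge\ n_0(R)\qquad\text{for all }0<R<1,\quad|\varepsilon|<\Delta . \tag{2}$$

In other words, if the channels are ranked by their eigenvalues, each one is at least as open at finite energy as at zero energy. The inequality $G\ge G_N$ is the integral of Eq. (2) over $R$. The result cannot be strengthened to an inequality between eigenvalue densities, because these cross already in a uniform wire. We further show that the effective charge never exceeds $2e$.

The argument of Ref. [4] does not extend directly to Eq. (2). The function $n_\varepsilon$ is the imaginary part of an action at a complex saddle point, where the local diffusion coefficient is complex. We overcome this by moving from the saddle point to a configuration with real spectral angles while keeping the imaginary part of the action fixed.

Section II introduces the kinetic equations and reduces them to scalar form. Section III proves Eq. (2) and derives its consequences. Section IV treats shot noise, and Section V treats loops with a magnetic flux. Section VI summarizes the results. Two technical steps are carried out in the Appendix.

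## II. Kinetic analysis

### A. General formalism

Consider a finite network of quasi-one-dimensional normal wires. The cross sections may vary, and the network may contain loops, dead ends and metallic islands. It is attached through transparent interfaces to a normal reservoir N and to one or more superconducting reservoirs S with a common phase and potential. Parts which can be reached from N only through S play no role and are removed. We neglect interactions and inelastic scattering, and work in the quasiclassical limit $G_N\gg G_Q$.

Along each wire we use the normal state resistance $r$ as the coordinate, and a prime denotes $d/dr$. Let $\tau_j$ and $\kappa_j$ be Pauli matrices in Nambu and Keldysh space. The Usadel equation reads

$$(\check G\check G')'+\frac m2[i\tau_3,\check G]=0,\qquad \check G^2=1 . \tag{3}$$

Here $m=2\varepsilon(\sigma A)^2/\hbar D$, where $\sigma$, $A$ and $D$ are the local conductivity, cross section and diffusion coefficient. An island contributes a delta function to $m(r)$. At branching points $\check G$ is continuous and the matrix current $\check G\check G'$ is conserved. Equation (3) is the stationarity condition for

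$$\mathcal S=-\frac18\int dr\,\mathrm{Tr}\left[\check G'^2+2im\tau_3\check G\right]. \tag{4}$$

For $0<\varepsilon<eV$ and $T=0$, with a counting field $\lambda$, the boundary values are [9,11]

$$\check G_N=\kappa_1+e^{\lambda}(\tau_3\kappa_3+i\kappa_2),\qquad
\check G_S=\tau_1\cosh\beta-i\tau_3\sinh\beta , \tag{5}$$

where $\tanh\beta=\varepsilon/\Delta$. We use the established relation between this problem and the scattering matrix [6,9,10]. The stationary action, on the branch that reduces to the usual Keldysh solution at $\lambda=0$, satisfies

$$W\equiv\mathcal S(\lambda)-\mathcal S(0)=G_Q\Big\langle\sum_k\ln\left[1+R_k(e^{2\lambda}-1)\right]\Big\rangle . \tag{6}$$

This relation is usually written for the counting current $\partial\mathcal S/\partial\lambda$. The brackets denote the disorder average and are omitted below.

### B. Parametrization at finite counting field

A constant rescaling of the two Keldysh components leaves Eq. (4) and $\check G_S$ unchanged. Put $e^\lambda=\cosh\chi_0$. Multiply the upper off-diagonal Keldysh block by $\tanh(\chi_0/2)$ and the lower one by its inverse. Then

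$$\check G_N=\tau_3\kappa_3\cosh\chi_0+i\kappa_2\sinh\chi_0 .$$

The Hermitian matrices

$$\Gamma_0=\tau_3\kappa_3,\quad\Gamma_1=\kappa_2,\quad\Gamma_2=\tau_1\kappa_3,\quad\Gamma_3=\tau_2\kappa_3$$

anticommute and square to one, and $\Gamma_2\Gamma_3=i\tau_3$. Hence

$$\check G=(w_0\Gamma_0+iw_1\Gamma_1+iw_2\Gamma_2)\,e^{ia\Gamma_3},\qquad
w=(\cosh b\cosh\chi,\ \cosh b\sinh\chi,\ \sinh b) \tag{7}$$

is normalized for any $a,b,\chi$. With $E=\Gamma_0\cosh\chi+i\Gamma_1\sinh\chi$ and $E_\chi=dE/d\chi$, multiplication gives

$$\check G\check G'=i\Gamma_3a'+iE\Gamma_2b'+i\left(\Gamma_0\Gamma_1+\Gamma_2E_\chi\tanh b\right)\chi'\cosh^2b ,$$

$$\tfrac12[i\tau_3,\check G]=-i\Gamma_3\cos a\sinh b+iE\Gamma_2\sin a\cosh b . \tag{8}$$

Equation (3) thus reduces exactly to

$$\begin{aligned}
a''&=m\cos a\sinh b,\\
b''&=\chi'^2\sinh b\cosh b-m\sin a\cosh b,\\
(\chi'\cosh^2b)'&=0 .
\end{aligned} \tag{9}$$

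The boundary values of $(a,b,\chi)$ are $(0,0,\chi_0)$ at N and $(\pi/2,\beta,0)$ at S. The action becomes

$$\mathcal S=\int dr\left[\tfrac12\left(b'^2+\chi'^2\cosh^2b-a'^2\right)-mU\right],\qquad U=\sin a\sinh b . \tag{10}$$

Write $\chi=\chi_0f$, so that the equations for $a,b,f$ contain only $\chi_0^2$. At $\chi_0=0$, the angle $\theta=a+ib$ solves the retarded equation $\theta''=-im\sin\theta$, and $f$ solves the kinetic equation of Ref. [4]. Undoing the rescaling gives a matrix which is regular in $\lambda$ and triangular at $\lambda=0$. This is therefore the branch required in Eq. (6).

At $\varepsilon=0$ the field $a$ decouples and $b=0$. Thus $W=G_N\chi_0^2/2$ in every geometry.

### C. Physical quantities of interest

With $s=\sinh^2\chi_0$, Eq. (6) reads

$$W=G_Q\int_0^1 n_\varepsilon(R)\,\frac{s\,dR}{1+sR}. \tag{11}$$

This function is analytic off the cut $s\le-1$. At every continuity point of $n_\varepsilon$,

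$$\pi G_Q\,n_\varepsilon(R)=\mathrm{Im}\,W\big|_{s=-1/R+i0}. \tag{12}$$

For $R=1/\cosh^2x$ this boundary value corresponds to $\chi_0=x+i\pi/2$. At zero energy it reproduces Eq. (1).

The upper half-plane of $s$ is the image of the half-strip

$$\chi_0=x_0+iy_0,\qquad x_0>0,\quad 0<y_0<\pi/2 .$$

To obtain Eq. (2) it is therefore enough to prove that in this half-strip

$$\mathrm{Im}\,W\ \ge\ \tfrac12G_N\,\mathrm{Im}\,\chi_0^2 . \tag{13}$$

### D. The linearized spectral problem

At $\chi_0=0$ the fields $a$ and $b$ are real, and the normalized density of states is $\cos a\cosh b$. The retarded solution therefore has $|a|\le\pi/2$.

If $\cos a$ and $a'$ vanished at the same point, the first of Eqs. (9) would force $|a|=\pi/2$ all the way to N. Hence $\cos a>0$ inside the network, and it has a simple zero at S.

Consider $\mathcal L=-d^2/dr^2-im\cos\theta$ acting on functions $\psi$ that vanish at the reservoirs. The real part of its potential is $-m\sin a\sinh b$. Multiplying the first of Eqs. (9) by $|\psi|^2\tan a$ and integrating by parts, we find

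$$\mathrm{Re}\int\bar\psi\,\mathcal L\psi\,dr=\int\left(|\psi'+a'\psi\tan a|^2+a'^2|\psi|^2\right)dr . \tag{14}$$

The right-hand side vanishes only for $\psi=0$. In particular, $\mathcal L$ is invertible.

## III. Reflection eigenvalues

### A. Circuit representation

We first prove Eq. (13) for circuits of the kind introduced by Nazarov [14]. In such a circuit $m$ is concentrated at $M$ nodes with real weights $m_i$. The nodes and reservoirs are joined by diffusive segments with conductances $g_{ij}$ and $m=0$. We also replace the boundary value $a=\pi/2$ at S by a slightly smaller value $a_S$. Both restrictions are removed in Appendix 2.

The fields are now complex. A point $P=(a,w)$ lies on the quadric $w\cdot w\equiv w_0^2-w_1^2-w_2^2=1$. The gradient term of Eq. (10) defines the complex bilinear metric

$$(dP,dP)=db^2+\cosh^2b\,d\chi^2-da^2=-dw\cdot dw-da^2 .$$

We write $\nabla U$ for the gradient in this metric.

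Let $\mathcal M$ be the open connected set of points of the form

$$w=e_0\cos\varrho+ie_1\sin\varrho,\qquad|\mathrm{Re}\,a|+|\varrho|<\pi/2 . \tag{15}$$

Here $\varrho$ is real, $e_0$ is a real future-directed unit timelike vector, and $e_1$ is a real unit spacelike vector orthogonal to $e_0$. The vectors $w$ with $|\varrho|<\pi/2$ form the complex crown of the hyperbolic plane [15].

On a segment with end points $P$ and $\tilde P$ the solution of Eq. (3) is a geodesic. For $0\le t\le1$, the field $a(t)$ is linear and

$$w(t)=\frac{w\sinh[(1-t)\ell]+\tilde w\sinh t\ell}{\sinh\ell},\qquad\cosh\ell=w\cdot\tilde w,\quad|\mathrm{Im}\,\ell|<\pi . \tag{16}$$

Denote its initial velocity by $v(P,\tilde P)$. Its action per unit conductance is

$$\mathcal A(P,\tilde P)=\tfrac12(v,v)=\tfrac12\left[\ell^2-(a-\tilde a)^2\right],\qquad\nabla_P\mathcal A=-v(P,\tilde P).$$

With node values $Y=(Y_1,\dots,Y_M)$, the circuit action is

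$$\mathcal S(Y)=\sum_{\langle ij\rangle}g_{ij}\,\mathcal A(Y_i,Y_j)-\sum_im_iU(Y_i), \tag{17}$$

where the first sum includes the segments ending at reservoirs.

To control the complex solutions we use the function

$$K=\mathrm{Tr}\,H^{-1},\qquad H=\tfrac12(\Gamma_0\check G+\check G^\dagger\Gamma_0).$$

Appendix 1 proves that $K$ is positive on $\mathcal M$ and has the following properties.

- **(i)** The sets $K\le\mathrm{const}$ are compact subsets of $\mathcal M$.
- **(ii)** The geodesic (16) between any two points of $\mathcal M$ lies in $\mathcal M$ and is holomorphic in its end points. Moreover, $dK_P\big(v(P,\tilde P)\big)\le K(\tilde P)-K(P)$.
- **(iii)** $dK(\nabla U)=0$.
- **(iv)** A real shift $\chi\to\chi+x$ preserves $\mathcal M$ and changes $K$ by at most a factor $e^{|x|}$. The reflection $(a,b,\chi)\to(\bar a,\bar b,-\bar\chi)$ preserves both $\mathcal M$ and $K$.

Now connect each node $i$ to an auxiliary reservoir $P_i\in\mathcal M$ by a segment of conductance $q\ge0$. The node equations become

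$$q\,v(Y_i,P_i)+\sum_jg_{ij}\,v(Y_i,Y_j)+m_i\nabla U(Y_i)=0 . \tag{18}$$

Applying $dK$ and using (ii) and (iii), we get

$$q\,[K(P_i)-K(Y_i)]+\sum_jg_{ij}[K(Y_j)-K(Y_i)]\ge0 . \tag{19}$$

This is a maximum principle: no $K(Y_i)$ exceeds the largest value of $K$ at the reservoirs, including the auxiliary ones. Convex functions are used in the same way in the theory of harmonic maps [16].

It follows that Eq. (18) has exactly one solution in $\mathcal M^M$, and that this solution is nondegenerate. To see this, deform $(g_{ij},m_i,q)$ linearly to $(0,0,1)$. By the maximum principle and (i), all solutions stay in one compact set. A compact set of zeros of a holomorphic system is finite, each zero has positive multiplicity, and the total multiplicity is unchanged by the deformation. At the end there is the single simple zero $Y_i=P_i$.

The stationary action

$$\mathcal S_q(P)=\mathcal S(Y)+q\sum_i\mathcal A(Y_i,P_i)$$

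is therefore analytic in $q\ge0$, in $P$, and in $\chi_0$ throughout $|\mathrm{Im}\,\chi_0|<\pi/2$. At $q=0$ it is the stationary action $\mathcal S_*$ of the original circuit. By uniqueness, $\mathcal S_*$ is even in $\chi_0$ and real for real $\chi_0$. Hence $\mathrm{Im}\,W=\mathrm{Im}\,\mathcal S_*$.

### B. Configurations with real spectral angles

Consider a configuration $P\in\mathcal M^M$, not necessarily stationary, with real $a_i,b_i$ and with $\chi_i=\chi_0f_i$, where $f_i$ is real and $|y_0f_i|<\pi/2$. The reservoirs have this form, with $f=1$ at N and $f=0$ at S. We claim that

$$\mathrm{Im}\,\mathcal S(P)\ \ge\ \tfrac12G_N\,\mathrm{Im}\,\chi_0^2 . \tag{20}$$

Only the terms $\ell_{ij}^2$ in Eq. (17) are complex. Put

$$z=\cosh[\chi_0(f_i-f_j)],\qquad c=\cosh b_i\cosh b_j\ge1 .$$

Since $|\sinh b_i\sinh b_j|\le c-1$, we can write

$$\cosh\ell_{ij}=cz-\sinh b_i\sinh b_j=z_0+c(z-z_0),\qquad-1\le z_0\le1 .$$

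If $f_i=f_j$, then $\ell_{ij}^2$ is real. Otherwise $\mathrm{Im}\,z>0$. In that case we use

$$\frac{d}{dz}\,\mathrm{arccosh}^2z=2\int_0^\infty\frac{dt}{z+\cosh t}$$

to obtain, at fixed $z$ and $z_0$,

$$\frac{\partial}{\partial c}\,\mathrm{Im}\,\ell_{ij}^2=2\int_0^\infty\frac{(z_0+\cosh t)\,\mathrm{Im}\,z}{|z_0+\cosh t+c(z-z_0)|^2}\,dt\ \ge0 .$$

At $c=1$ we have $\ell_{ij}^2=\chi_0^2(f_i-f_j)^2$. Therefore

$$\mathrm{Im}\,\mathcal S(P)\ge\tfrac12\,\mathrm{Im}\,\chi_0^2\sum_{\langle ij\rangle}g_{ij}(f_i-f_j)^2 .$$

The minimum of the last sum over all real potentials $f_i$ is $G_N$. This proves Eq. (20).

### C. Deformation at constant imaginary action

In general the saddle point does not have the form just considered. We now show that $\mathrm{Im}\,\mathcal S_*$ is nevertheless a limit of values of $\mathrm{Im}\,\mathcal S$ on such configurations.

We vary the auxiliary conductance $q$. The evolution under addition of a series resistance is familiar from the scaling theory of Ref. [17]. The new step is to follow only the real part of its characteristic velocity.

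For real $x$, let $\Sigma_x\subset\mathcal M$ be the set of points with $\chi=x+iy$ and real $a,b,y$ such that

$$|a|,|y|<\pi/2,\qquad\cosh b\,|\sin y|<\cos a .$$

The set $\Sigma_0$ is the fixed set of the reflection in (iv), and $\Sigma_x$ is its shift. Thus $\Sigma_x$ is closed in $\mathcal M$. The metric on $\Sigma_x$ is real and equals $db^2-\cosh^2b\,dy^2-da^2$.

Choose $\mathbf x=(x_1,\dots,x_M)$ in the cube $|x_i|\le\pi x_0/(2y_0)$, and let $P_i\in\Sigma_{x_i}$. Decompose

$$v_i\equiv v(P_i,Y_i)=\xi_i+i\eta_i ,$$

where $\xi_i$ and $\eta_i$ are tangent to $\Sigma_{x_i}$. Starting at a small $q_0>0$, move the auxiliary reservoirs according to

$$\frac{dP_i}{dq}=\frac{\xi_i}{q},\qquad P_i(q_0):\ (a,b,\chi)=(0,0,x_i). \tag{21}$$

By stationarity, $\partial_q\mathcal S_q=\frac12\sum_i(v_i,v_i)$ and $\nabla_{P_i}\mathcal S_q=-qv_i$. Along the flow this gives

$$\frac{d\mathcal S_q}{dq}=\sum_i\left[\tfrac12(v_i,v_i)-(v_i,\xi_i)\right]
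=-\tfrac12\sum_i\left[(\xi_i,\xi_i)+(\eta_i,\eta_i)\right]. \tag{22}$$

The right-hand side is real, so $\mathrm{Im}\,\mathcal S_q$ is conserved.

Next we check that the flow stays in a compact set. Let $K_i$ be $K$ composed with the shift $\chi\to\chi-x_i$. The shift preserves the metric and $U$, so $K_i$ has properties (i)–(iii) and obeys Eq. (19). The reflection symmetry gives $dK_i(i\eta_i)=0$. Hence

$$q\frac{dK_i(P_i)}{dq}=dK_i(v_i)\le K_i(Y_i)-K_i(P_i)\le\frac1q\sum_jg_{ij}K_i(Y_j).$$

Put $\mu=1+\sum_iK_i(P_i)$. By (iv) and the maximum principle, each $K_i(Y_j)$ is at most a constant times $\mu$. Thus $d\mu/dq\le C\mu/q^2$, and

$$\mu(q)\le\mu(q_0)\,e^{C/q_0},$$

with $C$ uniform on the cube.

The flow therefore exists for all $q\ge q_0$ and depends continuously on $\mathbf x$. At fixed $q_0$, all $P_i$ and $Y_i$ remain in one compact set. Equation (18) then gives $v(Y_i,P_i)=O(1/q)$. Consequently, uniformly in $\mathbf x$,

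$$\mathcal S_q(P)=\mathcal S(P)+O(1/q). \tag{23}$$

It remains to choose $\mathbf x$. Stop the flow at a large $q_1$ and put $y_i(\mathbf x)=\mathrm{Im}\,\chi_i(q_1)$. Since $|y_i|<\pi/2$, the map

$$\mathbf x\ \mapsto\ (x_0/y_0)\,\mathbf y(\mathbf x)$$

takes the cube continuously into itself. By Brouwer's theorem it has a fixed point. There $\chi_i=\chi_0f_i$ with real $f_i=y_i/y_0$, so Eq. (20) applies to $P(q_1)$.

Combining Eqs. (20), (22) and (23), we find

$$\mathrm{Im}\,\mathcal S_*+O(q_0)=\mathrm{Im}\,\mathcal S_{q_0}=\mathrm{Im}\,\mathcal S_{q_1}\ge\tfrac12G_N\,\mathrm{Im}\,\chi_0^2-O(1/q_1).$$

The term $O(q_0)$ is uniform on the cube. Letting first $q_1\to\infty$ and then $q_0\to0$ proves Eq. (13) for circuits.

Appendix 2 extends Eq. (13) to all networks of Section II. Equation (12) then gives $n_\varepsilon\ge n_0$ at continuity points, and hence everywhere, since $n_\varepsilon$ is monotonic and $n_0$ is continuous. This proves Eq. (2).

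### D. Consequences for the current statistics

Since $n_\varepsilon-n_0$ has a definite sign,

$$\int_0^1|n_\varepsilon(R)-n_0(R)|\,dR=\frac{G(\varepsilon)-G_N}{2G_Q}. \tag{24}$$

A conductance measurement thus gives the total displacement of the ranked eigenvalues. In particular, $G(\varepsilon)=G_N$ forces the entire distribution to be bimodal.

Consider any linear statistic $X(\varepsilon)=2G_Q\sum_k\varphi(R_k)$ with $\varphi(0)=0$ and $c_1\le d\varphi/dR\le c_2$. Writing $X=2G_Q\int n_\varepsilon\,d\varphi$, we obtain

$$c_1\,[G(\varepsilon)-G_N]\ \le\ X(\varepsilon)-X(0)\ \le\ c_2\,[G(\varepsilon)-G_N]. \tag{25}$$

Every increasing statistic is therefore smallest at zero energy. Every cumulant of the current corresponds to a polynomial $\varphi$, so its deviation from the universal value is bounded by a fixed multiple of the excess conductance.

Equation (25) survives thermal averaging at $T\ll\Delta$. The $T^2$ and $T^{-1/2}$ laws of Ref. [4] thus bound the deviation of every such statistic of a uniform wire. For $c_1>0$ they give its exact order.

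### E. Uniform wire at low energies

Take a uniform wire of length $d$, with $\varepsilon_d=\hbar D/d^2$ and $\Delta\to\infty$. Put $\bar r=G_Nr$, measured from N. At zero energy $a=\pi\bar r/2$ and $\chi=\chi_0(1-\bar r)$. To first order in $\varepsilon$, Eqs. (9) give

$$b=\frac{2\varepsilon}{\varepsilon_d}\,\frac{\sin(\pi\bar r/2)-\sinh(\chi_0\bar r)/\sinh\chi_0}{\chi_0^2+\pi^2/4}.$$

The operator $-d^2/d\bar r^2+\chi_0^2$ is invertible for $|\mathrm{Im}\,\chi_0|\le\pi/2$, so the expansion is uniform on bounded parts of this closed strip. The action is even in $\varepsilon$, and substitution into Eq. (10) yields

$$\frac W{G_N}=\frac{\chi_0^2}2+\frac{2\varepsilon^2}{\varepsilon_d^2}\,[J(0)-J(\chi_0)]+O(\varepsilon^4),$$

$$J(\chi)=\frac1{2(\chi^2+\pi^2/4)}-\frac{\chi\coth\chi}{(\chi^2+\pi^2/4)^2}. \tag{26}$$

This gives the leading correction to all cumulants. The term of order $\chi_0^2$ is

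$$\frac{G(\varepsilon)}{G_N}-1=\frac{64}{\pi^4}\left(\frac56-\frac8{\pi^2}\right)\frac{\varepsilon^2}{\varepsilon_d^2}.$$

Thermal averaging replaces $\varepsilon^2$ by $\pi^2T^2/3$ and reproduces the coefficient $0.049$ of Ref. [4].

For $R=1/\cosh^2x$, Eqs. (12) and (26) give

$$n_\varepsilon(R)=\frac{G_N}{2G_Q}\left[x+\frac{2\varepsilon^2}{\varepsilon_d^2}\,
\frac{x(x^2+\pi^2)-(3x^2+\pi^2)\tanh x}{x^2(x^2+\pi^2)^2}+O(\varepsilon^4)\right]. \tag{27}$$

The last fraction grows as $(\pi^2/3-2)x/\pi^4$ at small $x$ and decays as $1/x^3$ at large $x$. Its derivative changes sign. The eigenvalue density is therefore raised for open channels and lowered for weakly reflecting ones, consistent with the trend found numerically in Ref. [10]. The densities cannot be ordered, although the counting functions are.

## IV. Shot noise

At $T=0$ and $eV=\varepsilon$ the differential Fano factor is

$$F=\frac1{2e}\frac{dS_I}{dI}=\frac{2\sum_kR_k(1-R_k)}{\sum_kR_k},$$

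and the effective charge of Ref. [13] is $q_{\rm eff}=3eF$. Expanding Eq. (6), we have

$$\frac1{\chi_0}\frac{dW}{d\chi_0}=G+\frac G2\left(F-\frac23\right)\chi_0^2+O(\chi_0^4). \tag{28}$$

By stationarity of Eq. (10), the left-hand side also equals $\int f'^2\cosh^2b\,dr$. This integral is itself stationary in $f$. To order $\chi_0^2$ it therefore changes by $2\int p\,\delta b\,dr$, where $p=f'^2\sinh b\cosh b$ is taken at $\chi_0=0$.

For real $\chi_0$, the first two of Eqs. (9) give $\mathcal L\,\delta\theta=-i\chi_0^2p$. Hence $\delta b=-\chi_0^2\,\mathrm{Re}\,\psi$, where $\psi=\mathcal L^{-1}p$. A linear problem of this form was obtained for a wire in Ref. [11]. What fixes the sign of the result is Eq. (14), which turns Eq. (28) into

$$F=\frac23-\frac4G\int\left(|\psi'+a'\psi\tan a|^2+a'^2|\psi|^2\right)dr\ \le\ \frac23 . \tag{29}$$

Equality requires $p\equiv0$, that is, $bf'\equiv0$. Since $G=\int f'^2dr+\int f'^2\sinh^2b\,dr$, this is equivalent to $G=G_N$. In every geometry, therefore, the effective charge is strictly below $2e$ at exactly those energies at which the conductance is enhanced.

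As a check, consider a short contact ($m=0$) at finite $\beta$. Equation (16) gives

$$W=\tfrac12G_N\left[\mathrm{arccosh}^2(\cosh\beta\cosh\chi_0)-\beta^2\right].$$

This reproduces the conductance $G=G_N\beta\coth\beta$ of Ref. [1]. At small $\beta$ it gives $F=2/3-4\beta^2/45$, as does Eq. (29).

## V. Loops with a magnetic flux

Loops without flux are already included above. Now let each loop enclose an integer or half-integer multiple of $\Phi_0=h/2e$.

A gauge transformation removes the flux. It leaves a set of cuts across which $\check G\to\tau_3\check G\tau_3$, that is, $(a,b,\chi)\to(-a,-b,\chi)$. This map preserves the metric, $U$, $\mathcal M$, $K$ and every $\Sigma_x$.

In a segment containing a cut, we apply the map to one end point before forming $v$ and $\mathcal A$. Equation (19) is unchanged, and the estimate of Section III B holds for either sign of $b_j$. In Eq. (14) the function $\psi$ changes sign together with $a$ and $b$, so the cuts produce no boundary terms.

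Equations (2), (24), (25) and (29) therefore hold at both symmetry points of the $h/2e$ oscillations, for loops of any shape. The same argument allows superconducting reservoirs whose phases differ by $\pi$.

## VI. Summary and outlook

We have reduced the subgap counting statistics of a diffusive proximity network to the three scalar equations (9). From them we proved that the reentrance of the conductance reflects an ordering of the whole Andreev spectrum: at every threshold, the number of channels above it is smallest at zero energy. The excess conductance measures the distance from the bimodal law and bounds the deviation of every cumulant. Whenever it is nonzero, the Fano factor is below $2/3$.

The results hold to leading order in $G_N/G_Q$. They contain no geometrical constants, so they also apply to films and bulk samples insofar as these are represented as limits of fine networks. Transparent interfaces are essential, since tunnel barriers can close the open channels [10] and reduce the conductance below $G_N$ [4].

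We have not treated a general value of the flux. A supercurrent then couples the charge and energy modes, and the parametrization (7) no longer closes. Whether Eq. (2) survives in that case remains open.

## Appendix: Details of the proof

### 1. Properties of the function $K$

**Positivity and property (iv).** A real Lorentz transformation of $w$ acts as $\check G\to\Lambda\check G\Lambda^{-1}$, where $\Lambda$ is generated by $i\Gamma_0\Gamma_1$, $i\Gamma_0\Gamma_2$ and $\Gamma_1\Gamma_2$. It satisfies $\det\Lambda=1$ and $\Lambda^\dagger\Gamma_0\Lambda=\Gamma_0$, so that $H^{-1}\to\Lambda H^{-1}\Lambda^\dagger$.

Such a transformation brings any point (15) to $w=(\cos\varrho,i\sin\varrho,0)$. There $\Gamma_0\check G$ is a normal matrix with eigenvalues $e^{i(\pm a\pm\varrho)}$. Hence $H>0$ on $\mathcal M$, and

$$\det H=\cos^2(\mathrm{Re}\,a+\varrho)\cos^2(\mathrm{Re}\,a-\varrho). \tag{A1}$$

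A real shift of $\chi$ by $x$ is a boost with $\|\Lambda\|^2=e^{|x|}$. The reflection acts as $\check G\to-\tau_3\kappa_1\check G^\dagger\tau_3\kappa_1$, which conjugates $H$ by the unitary matrix $\tau_3\kappa_1\Gamma_0$. This proves (iv).

**Property (i).** From $\check G^2=1$ we have $H\check G=\check G^\dagger H$. Therefore

$$K=\mathrm{Tr}\,\check GH^{-1}\check G^\dagger\ge\|\check G\|^2/\|H\|\ge\|\check G\| .$$

Since $\mathrm{Tr}\,\check G^\dagger\check G=4|w|^2\cosh(2\,\mathrm{Im}\,a)$ and $|w|\ge1$, a bound on $K$ bounds $a$ and $w$. It also gives $\det H\ge K^{-4}$. By Eq. (A1), this keeps the point away from the boundary of $\mathcal M$.

**Property (ii).** For a general matrix $X$ put $H_X=\frac12(\Gamma_0X+X^\dagger\Gamma_0)$. On the convex set $H_X>0$ define

$$\Psi(X)=\tfrac12\mathrm{Tr}\left[H_X^{-1}+XH_X^{-1}X^\dagger\right].$$

This function equals $K$ when $X^2=1$. It is convex, because

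$$\mathrm{Tr}\,BH^{-1}B^\dagger=\max_Z\left[2\,\mathrm{Re\,Tr}\,BZ-\mathrm{Tr}\,Z^\dagger HZ\right]$$

is jointly convex in $B$ and $H$.

The identity $H_{X^{-1}}=(X^\dagger)^{-1}H_XX^{-1}$ gives $\Psi(X^{-1})=\Psi(X)$. Differentiating this at $X=\check G$, we find for any matrix $\delta$

$$d\Psi(\delta)=-d\Psi(\check G\,\delta\,\check G). \tag{A2}$$

Thus $d\Psi$ vanishes on matrices that commute with $\check G$.

Along a geodesic, with primes now denoting $d/dt$, we have $[\check G,\check G'']=2(\check G\check G')'=0$. Hence $K''=d^2\Psi(\check G',\check G')\ge0$. So $K$ is convex along every geodesic lying in $\mathcal M$, which gives the inequality in (ii).

We must still show that the geodesic (16) exists and stays in $\mathcal M$. The real part of $w+\tilde w$ is timelike. If the square $2+2w\cdot\tilde w$ of this vector is real, its imaginary part is orthogonal to its real part and hence spacelike or zero. The square is then positive. Thus $w\cdot\tilde w\notin(-\infty,-1]$, and Eq. (16) is holomorphic on $\mathcal M\times\mathcal M$.

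The pairs whose geodesic lies in $\mathcal M$ form an open set containing the diagonal. By convexity of $K$ and property (i), this set is also closed. Since $\mathcal M$ is connected, it contains all pairs.

**Property (iii).** By Eq. (8), the vector $\nabla U$ corresponds to the variation $-\frac12(i\tau_3-\check G\,i\tau_3\check G)$ of $\check G$. Equation (A2) gives $dK(\nabla U)=-d\Psi(i\tau_3)$. Adding a real multiple of $i\tau_3$ to $X$ leaves $H_X$ unchanged. Therefore

$$d\Psi(i\tau_3)=\tfrac i2\,\mathrm{Tr}\,\tau_3\left(H^{-1}\check G^\dagger-\check GH^{-1}\right)=0 .$$

### 2. From circuits to continuous wires

We regard Eqs. (9) as equations for continuous functions on the network with square-integrable derivatives, with $m$ in the dual space. In one dimension these functions are bounded and form an algebra. The equations are therefore analytic in the fields, in $m$ and in the boundary values.

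Linearize them about the retarded solution at $\chi_0=0$, $a_S=\pi/2$. The result is diagonal in the variations of $a+ib$, $a-ib$ and $\chi$. Its three blocks are $\mathcal L$, the complex conjugate of $\mathcal L$, and $-\frac d{dr}\cosh^2b\,\frac d{dr}$. All are invertible, the first two by Eq. (14). By the implicit function theorem, the solution and $W$ are jointly analytic in $(\chi_0,m,a_S)$ near this point.

Divide the wires into cells of resistance at most $\rho$, and move the weight of $m$ in each cell to an interior node. This changes $m$ by $O(\sqrt\rho)$ in the dual norm. Also set $a_S=\pi/2-\delta$. As $\rho,\delta\to0$, the resulting functions $W_{\rho\delta}$ converge to $W$ uniformly on a fixed disk around $\chi_0=0$.

These local solutions coincide with those of Section III A. Indeed, at $\chi_0=0$ they are real and uniformly close to the retarded solution. The function $\zeta=\max(|a|-\pi/2,0)$ is therefore supported within a resistance $r_0$ of S, where $r_0\to0$ as $\rho,\delta\to0$. Multiplying the first of Eqs. (9) by $\zeta\,\mathrm{sgn}\,a$ and integrating gives

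$$\int\zeta'^2dr\le C_1\int|m|\,\zeta^2dr\le C_2\,r_0\int\zeta'^2dr .$$

Hence $\zeta=0$ for small $\rho$ and $\delta$. As in Section II D, it follows that $|a|<\pi/2$ at all nodes.

For small $\chi_0$ the node values thus lie in $\mathcal M$, and the segments are the geodesics (16). Uniqueness and analytic continuation identify $W_{\rho\delta}$ with the circuit function for which Eq. (13) was proved.

Each function $W_{\rho\delta}-G_N\chi_0^2/2$ is therefore analytic in the upper half-plane of $s$ and has a nonnegative imaginary part there. Such functions form a normal family. Since they converge near $s=0$, Vitali's theorem shows that they converge throughout the half-plane to a function with nonnegative imaginary part. By Eq. (11), this limit is $W-G_N\chi_0^2/2$. Equation (13) thus holds for the original network.

## References

[1] S. N. Artemenko, A. F. Volkov, and A. V. Zaitsev, Solid State Commun. **30**, 771 (1979).

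[2] Yu. V. Nazarov and T. H. Stoof, Phys. Rev. Lett. **76**, 823 (1996).

[3] A. F. Volkov, N. Allsopp, and C. J. Lambert, J. Phys.: Condens. Matter **8**, L45 (1996).

[4] A. A. Golubov, F. K. Wilhelm, and A. D. Zaikin, Phys. Rev. B **55**, 1123 (1997); cond-mat/9605113.

[5] P. Charlat *et al.*, Phys. Rev. Lett. **77**, 4950 (1996); cond-mat/9605021.

[6] B. A. Muzykantskii and D. E. Khmelnitskii, Phys. Rev. B **50**, 3982 (1994).

[7] O. N. Dorokhov, Solid State Commun. **51**, 381 (1984); C. W. J. Beenakker, Phys. Rev. B **46**, 12841 (1992); Yu. V. Nazarov, Phys. Rev. Lett. **73**, 134 (1994).

[8] W. Belzig and P. Samuelsson, Europhys. Lett. **64**, 253 (2003).

[9] W. Belzig and Yu. V. Nazarov, Phys. Rev. Lett. **87**, 067006 (2001); cond-mat/0103235.

[10] P. Samuelsson, W. Belzig, and Yu. V. Nazarov, Phys. Rev. Lett. **92**, 196807 (2004); cond-mat/0312133.

[11] M. Houzet and F. Pistolesi, Phys. Rev. Lett. **92**, 107004 (2004); cond-mat/0310418.

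[12] M. P. V. Stenberg, P. Virtanen, and T. T. Heikkilä, cond-mat/0702430.

[13] B. Reulet, A. A. Kozhevnikov, D. E. Prober, W. Belzig, and Yu. V. Nazarov, Phys. Rev. Lett. **90**, 066601 (2003).

[14] Yu. V. Nazarov, Superlattices Microstruct. **25**, 1221 (1999); cond-mat/9811155.

[15] D. N. Akhiezer and S. G. Gindikin, Math. Ann. **286**, 1 (1990).

[16] W. Jäger and H. Kaul, Manuscripta Math. **28**, 269 (1979).

[17] C. W. J. Beenakker, B. Rejaei, and J. A. Melsen, Phys. Rev. Lett. **72**, 2470 (1994).
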